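\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bR}{\mathbf R}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bphi}{\boldsymbol\phi}
\DeclareMathOperator{\spanned}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title[Normalized vector solutions by a single contraction]
{Normalized vector solutions of Schr\"odinger systems by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

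\begin{document}

\begin{abstract}
We consider a system of $k$ cubic Schr\"odinger equations in $\R^N$, $N\le3$, with prescribed total mass. Huang, Pistoia, Troestler and Wang found solutions which concentrate at a non-degenerate critical point of a weighted sum of the potentials. We give a short proof of their theorem. One contraction, the same in every dimension, produces the solution together with its centre. In the mass-critical dimension $N=2$, one test function then gives the mass, with an explicit constant in place of one whose sign had been checked numerically. The potentials may be less regular than in the original result, and they need not have a common critical point.
\end{abstract}

\maketitle

\section{Introduction}

Given $\mu>0$, we are interested in the solutions $\lambda\in\R$, $\bv=(v_1,\dots,v_k)\in H^2(\R^N;\R^k)$ of
\begin{equation}\label{sys}
  -\Delta v_i+\lambda v_i+V_i(x)v_i=\sum_{j=1}^k\beta_{ij}v_iv_j^2
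  \quad\text{in }\R^N,\quad i=1,\dots,k,
\end{equation}
which satisfy
\begin{equation}\label{mass}
  \int_{\R^N}\bigl(v_1^2+\dots+v_k^2\bigr)\intd x=\mu .
\end{equation}
The dimension is $N\in\{1,2,3\}$, and $(\beta_{ij})$ is a real symmetric matrix with positive diagonal. Such solutions describe standing waves in optics and in mixtures of Bose--Einstein condensates. The natural scaling $\bv\mapsto t\bv(t\,\cdot)$ multiplies the mass by $t^{2-N}$, and the cases $N=1,2,3$ are accordingly called \emph{subcritical}, \emph{critical} and \emph{supercritical}.

\medskip

Problems with prescribed mass are most often treated by variational methods. We refer to Jeanjean \cite{j} for one equation, and to \cite{bjs,ntv} for systems in which each component has its own constraint. Pellacci, Pistoia, Vaira and Verzini \cite{ppvv} used instead a Lyapunov--Schmidt reduction to obtain concentrating solutions of one equation; see also \cite{lpwy}. Huang, Pistoia, Troestler and Wang \cite{hptw} carried this approach over to \eqref{sys}--\eqref{mass}. More recently, and again by reduction, Hu, Li, Long and Wang \cite{hllw} obtained multi-peak solutions for $k=2$ and proved their local uniqueness, while Guo, Li and Song \cite{gls} constructed segregated solutions with two prescribed masses.

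\medskip

Our purpose is to give a simpler proof of the main theorem of \cite{hptw}. We first describe the setting. Let $U$ be the positive radial solution of $-\Delta U+U=U^3$ in $H^1(\R^N)$. We shall use the classical fact that $U$, $\nabla U$ and $D^2U$ decay exponentially. Suppose that $\sigma_1,\dots,\sigma_k>0$ satisfy $\sum_j\beta_{ij}\sigma_j^2=1$ for every $i$. Then the \emph{synchronized} profile $\bU:=(\sigma_1U,\dots,\sigma_kU)$ solves
\begin{equation}\label{limit}
  -\Delta\bU+\bU=f(\bU),\qquad\text{where } f_i(a):=\sum_{j=1}^k\beta_{ij}a_ia_j^2\ \text{ for } a\in\R^k .
\end{equation}
Its mass $\mu_0$ and the \emph{global potential} $\Gamma$ are given by
\[
  \mu_0:=\gamma\sum_{i=1}^k\sigma_i^2,\qquad
  \Gamma(x):=\gamma\sum_{i=1}^k\sigma_i^2V_i(x),\qquad
  \text{with }\gamma:=\int_{\R^N}U^2\intd x .
\]
The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] The profile is \emph{non-degenerate}: the kernel of $L:=-\Delta+1-f'(\bU)$ in $H^2(\R^N;\R^k)$ is $K:=\spanned\{\partial_1\bU,\dots,\partial_N\bU\}$.
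\item[(H2)] Each $V_i$ is bounded and Lipschitz continuous on $\R^N$.
\item[(H3)] $\Gamma$ is of class $C^2$ near a point $\xi_0$, $\nabla\Gamma(\xi_0)=0$, and $A:=D^2\Gamma(\xi_0)$ is invertible.
\end{itemize}
All three are assumed in \cite{hptw}, where each $V_i$ is also required to be $C^4$ near $\xi_0$.

A family $\bv_\mu$ is said to \emph{concentrate at $\xi_0$} as $\mu\to\mu^*\in[0,\infty]$ if
\[
  \bv_\mu(x)=\frac1{\eps_\mu}\,(\bU+\bphi_\mu)\Bigl(\frac{x-\xi_\mu}{\eps_\mu}\Bigr),
  \qquad \eps_\mu\to0^+,\quad \xi_\mu\to\xi_0,\quad \|\bphi_\mu\|_{H^2}=\mathcal O(\eps_\mu^2).
\]
We write $a\sim b$ when $a/b\to1$.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}.
\begin{enumerate}
\item Let $N\in\{1,3\}$. There is $\kappa>0$ such that \eqref{sys}--\eqref{mass} has a solution $(\lambda_\mu,\bv_\mu)$
\begin{itemize}
\item[(i)] for every $\mu>\kappa$, if $N=1$;
\item[(ii)] for every $0<\mu<\kappa$, if $N=3$.
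\end{itemize}
As $\mu\to\infty$ in case {\rm(i)}, and as $\mu\to0$ in case {\rm(ii)}, $\bv_\mu$ concentrates at $\xi_0$ and
\[
  \lambda_\mu\sim\Bigl(\frac{\mu_0}{\mu}\Bigr)^{\frac2{N-2}}\to+\infty .
\]
\item Let $N=2$, $V_1(\xi_0)=\dots=V_k(\xi_0)$ and $\Delta\Gamma(\xi_0)\ne0$. There is $\delta>0$ such that \eqref{sys}--\eqref{mass} has a solution $(\lambda_\mu,\bv_\mu)$ for every $\mu\in(\mu_0-\delta,\mu_0)$ if $\Delta\Gamma(\xi_0)>0$, and for every $\mu\in(\mu_0,\mu_0+\delta)$ if $\Delta\Gamma(\xi_0)<0$. As $\mu\to\mu_0$, $\bv_\mu$ concentrates at $\xi_0$ and
\[
  \lambda_\mu\sim\Bigl(\frac{\theta\,\Delta\Gamma(\xi_0)}{\mu_0-\mu}\Bigr)^{\frac12}\to+\infty,
  \qquad\text{where }\theta:=\frac1{4\gamma}\int_{\R^2}|x|^2U^2\intd x>0 .
\]
\end{enumerate}
\end{theorem}

A few remarks on the statement and on its proof are in order.

\begin{remark}
This is \cite[Theorem~1.1]{hptw} under weaker hypotheses. Besides requiring less regularity, we drop from part (2) the condition that $\nabla V_i(\xi_0)=0$ for every $i$, whose role is questioned in \cite[Remark~1.3]{hptw}. Unequal values $V_i(\xi_0)$ are discussed in Remark~\ref{unequal}.

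Our two formulas for $\lambda_\mu$ differ from the printed ones. The exponent $3/(N-2)$ in \cite[Theorem~1.1]{hptw} is a misprint for $2/(N-2)$: what is proved in \cite[Theorem~3.1]{hptw} is $\eps_\mu^{2-N}\mu\to\mu_0$, with $\lambda_\mu=\eps_\mu^{-2}$. For $N=2$ the rate stated there holds up to a positive factor, which we identify.
\end{remark}

\begin{remark}
The proof in \cite{hptw} adds a corrector to $\bU$, solves a projected problem for each position of the centre, and shows that the solution is differentiable with respect to that position. It then expands the reduced equations in the $C^1$ sense and solves them by a second contraction. For $N=2$ the construction is repeated with another corrector, and the sign of the resulting constant is obtained numerically. The construction in \cite{hllw} also uses a corrector, and derives continuity in $\lambda$ from a uniqueness theorem.

We avoid these steps by means of two observations. First, at scale $\eps=\lambda^{-1/2}$ the potential acts on the centre at order $\eps^3$, while a remainder of size $\eps^2$ acts on it only at order $\eps^4$. So no corrector is needed, and the remainder and the centre can be found simultaneously, as the fixed point of a map which is almost constant. Second, the mass depends to leading order on a single scalar product of the remainder, and this can be read off from the equation.
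\end{remark}

\begin{remark}
The ingredients have predecessors. Splitting the equation along $K$ and $K^\perp$ goes back, in this context, to Floer and Weinstein \cite{fw}. The idea of rescaling the remainder so as to solve for it and for the translation together was used by Magnus \cite{m1,m2} for semiclassical equations. The dilation identity \eqref{dilation} is classical, see Weinstein \cite{w}. The Laplacian of the potential is known to govern the critical mass of a single equation \cite{lw,lpwy}, and Guo, Li and Song \cite{gls} obtain their mass expansion by testing with the generator of dilations, as we do. Our contribution is the short argument that combines these ideas. It uses no result from the papers just quoted or from \cite{hptw}.
\end{remark}

In Section~\ref{existence} we solve \eqref{sys} for all large $\lambda$. In Section~\ref{secmass} we compute the mass and prove Theorem~\ref{main}. Section~\ref{secalpha}, which the proof does not need, evaluates the constant studied numerically in \cite{hptw}.

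\medskip

\emph{Notation:} After a translation, $\xi_0=0$. We write $L^2$ and $H^2$ for the spaces of $\R^k$-valued functions on $\R^N$. The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ and $\perp$ refer to $L^2$, and $\langle\bh,\nabla\bU\rangle\in\R^N$ has components $\langle\bh,\partial_j\bU\rangle$. Finally, $\bV:=\diag(V_1,\dots,V_k)$ and $\rho:=U^2/\gamma$, so that $\rho$ is radial and $\int\rho=1$.

\section{A branch of solutions to the rescaled system}\label{existence}

For $\eps\in(0,1]$, $\xi\in\R^N$ and $\bw\in H^2$, put
\begin{equation}\label{ansatz}
  \lambda=\eps^{-2},\qquad
  \bv(x)=\frac1\eps\,(\bU+\eps^2\bw)\Bigl(\frac{x-\xi}{\eps}\Bigr).
\end{equation}
Since $f$ is a homogeneous cubic polynomial, $f(a+b)=f(a)+f'(a)b+f'(b)a+f(b)$. By \eqref{limit}, system \eqref{sys} is therefore equivalent to
\begin{equation}\label{eqw}
  L\bw+\bV(\xi+\eps x)\bU+\eps^2\bR_\eps(\bw,\xi)=0,
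\end{equation}
where
\[
  \bR_\eps(\bw,\xi):=\bV(\xi+\eps x)\bw-f'(\bw)\bU-\eps^2f(\bw).
\]

\begin{theorem}\label{branch}
There are $\eps_0>0$ and a continuous curve $(0,\eps_0]\ni\eps\mapsto(\bw_\eps,\xi_\eps)\in H^2\times\R^N$ of solutions to \eqref{eqw}. As $\eps\to0$ it converges to a point $(\bw_0,0)$, and $\bw_0=0$ if $\bV(0)=0$.
\end{theorem}

\subsection{Preliminaries}

By (H2) and the embedding $H^2\subset L^\infty$, the map $\bR_\eps\colon H^2\times\R^N\to L^2$ is Lipschitz on bounded sets, uniformly in $\eps\in(0,1]$. It vanishes when $\bw=0$, so on bounded sets
\begin{equation}\label{Rbound}
  \|\bR_\eps(\bw,\xi)\|_2\le C\|\bw\|_{H^2}.
\end{equation}

The matrix $f'(\bU)$ is symmetric, bounded, and vanishes at infinity. Hence $L\colon H^2\to L^2$ is a symmetric compact perturbation of the isomorphism $-\Delta+1$. By (H1) and the Fredholm alternative, it maps $H^2\cap K^\perp$ isomorphically onto $K^\perp$. Extending the inverse by zero on $K$, we get a bounded operator $G\colon L^2\to H^2$ such that
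\begin{equation}\label{G}
  LG\bh=\bh\qquad\text{whenever }\langle\bh,\nabla\bU\rangle=0 .
\end{equation}

All the expansions we need are instances of the next lemma.

\begin{lemma}\label{taylor}
Let $h\colon\R^N\to\R$ satisfy $(1+|x|)h\in L^1(\R^N)$. As $(\eps,\xi)\to(0^+,0)$,
\[
  \int_{\R^N}\nabla\Gamma(\xi+\eps x)\,h\intd x
  =\nabla\Gamma(\xi)\int_{\R^N}h\intd x+\eps A\int_{\R^N}x\,h\intd x+o(\eps).
\]
\end{lemma}

\begin{proof}
Since $\nabla\Gamma$ is $C^1$ near $0$ and bounded on $\R^N$, we have $|\nabla\Gamma(\xi+y)-\nabla\Gamma(\xi)|\le C|y|$ for all small $\xi$ and almost all $y\in\R^N$. Thus $\eps^{-1}\bigl(\nabla\Gamma(\xi+\eps x)-\nabla\Gamma(\xi)\bigr)$ is bounded by $C|x|$. It tends to $Ax$ for each $x$, and dominated convergence applies.
\end{proof}

The global potential appears when the second term of \eqref{eqw} is tested with $\nabla\bU$. Indeed, integrating by parts,
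\begin{equation}\label{force}
  \langle\bV(\xi+\eps x)\bU,\nabla\bU\rangle
  =\frac12\int_{\R^N}\Gamma(\xi+\eps x)\nabla\rho\intd x=-\frac\eps2\,g_\eps(\xi),
\end{equation}
where
\[
  g_\eps(\xi):=\int_{\R^N}\nabla\Gamma(\xi+\eps x)\rho(x)\intd x
  =\eps^{-N}\int_{\R^N}\nabla\Gamma(y)\,\rho\Bigl(\frac{y-\xi}\eps\Bigr)\intd y .
\]
The last expression is continuous in $(\eps,\xi)$ for $\eps>0$. It is also $C^1$ in $\xi$, with $\partial_jg_\eps(\xi)=-\eps^{-1}\int\nabla\Gamma(\xi+\eps x)\,\partial_j\rho\intd x$. Lemma~\ref{taylor}, with $h=\rho$ and with $h=\partial_j\rho$, gives
\begin{equation}\label{g}
  g_\eps(\xi)=\nabla\Gamma(\xi)+o(\eps),\qquad Dg_\eps(\xi)=A+o(1)
  \qquad\text{as }(\eps,\xi)\to(0^+,0).
\end{equation}

\subsection{Solving (\ref{eqw})}

\begin{proof}[Proof of Theorem~\ref{branch}]
By \eqref{G} and \eqref{force}, equation \eqref{eqw} holds as soon as
\begin{equation}\label{pair}
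  \bw=-G\bigl[\bV(\xi+\eps x)\bU+\eps^2\bR_\eps(\bw,\xi)\bigr],
  \qquad
  g_\eps(\xi)=2\eps\,\langle\bR_\eps(\bw,\xi),\nabla\bU\rangle ,
\end{equation}
because the second equation says that the square bracket lies in $K^\perp$. We substitute $\xi=\sqrt\eps\,\tau$, which makes the coupling small in both directions. Then \eqref{pair} means that $z=(\bw,\tau)$ is a fixed point of
\[
  T_\eps(\bw,\tau):=
  \begin{pmatrix}
    -G\bigl[\bV(\sqrt\eps\,\tau+\eps x)\bU\bigr]\\[1mm]
    \tau-\eps^{-1/2}A^{-1}g_\eps(\sqrt\eps\,\tau)
  \end{pmatrix}
  +
  \begin{pmatrix}
    -\eps^2\,G\bR_\eps(\bw,\sqrt\eps\,\tau)\\[1mm]
    2\sqrt\eps\,A^{-1}\langle\bR_\eps(\bw,\sqrt\eps\,\tau),\nabla\bU\rangle
  \end{pmatrix}.
\]
Set $\bw_0:=-G[\bV(0)\bU]$ and $z_0:=(\bw_0,0)$. Let $B$ be the closed ball of $H^2\times\R^N$ with centre $z_0$ and radius $1$. As $\eps\to0$, the three pieces of $T_\eps$ behave on $B$ as follows.
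\begin{itemize}
\item[(i)] By (H2), the upper entry of the first column has Lipschitz constant $\mathcal O(\sqrt\eps)$. At $\tau=0$ it equals $\bw_0+\mathcal O(\eps)$, because $|x|\bU\in L^2$.
\item[(ii)] By \eqref{g}, the lower entry of the first column has derivative $I-A^{-1}Dg_\eps(\sqrt\eps\,\tau)=o(1)$, uniformly for $|\tau|\le1$. At $\tau=0$ it is $o(\sqrt\eps)$.
\item[(iii)] The second column and its Lipschitz constant are both $\mathcal O(\sqrt\eps)$.
\end{itemize}
So $T_\eps(z_0)\to z_0$, and the Lipschitz constant of $T_\eps$ on $B$ tends to $0$. For $\eps_0$ small and $\eps\le\eps_0$, $T_\eps$ is therefore a $\frac12$-contraction of $B$ into itself. Its fixed point $z_\eps=(\bw_\eps,\tau_\eps)$ satisfies
\[
  \|z_\eps-z\|\le2\,\|T_\eps(z)-z\|\qquad\text{for every }z\in B .
\]
Taking $z=z_0$, we get $z_\eps\to z_0$. Taking $z=z_{\eps'}$, we get continuity at any $\eps'\in(0,\eps_0]$, since $\eps\mapsto T_\eps(z)$ is continuous for fixed $z$ by dominated convergence. The theorem follows with $\xi_\eps:=\sqrt\eps\,\tau_\eps$.
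\end{proof}

\begin{remark}
We shall not need any rate of convergence, but one comes for free. By \eqref{pair} and \eqref{g}, $\nabla\Gamma(\xi_\eps)=\mathcal O(\eps)$, so $\xi_\eps=\mathcal O(\eps)$ by (H3). The first equation of \eqref{pair} then gives $\bU+\eps^2\bw_\eps=\bU+\eps^2\bw_0+\mathcal O(\eps^3)$ in $H^2$. This is the expansion in \cite[Theorem~2.1]{hptw}, whose corrector is $-\bw_0$.
\end{remark}

\section{The mass along the branch}\label{secmass}

The solution of \eqref{sys} given by \eqref{ansatz} and Theorem~\ref{branch} has mass
\begin{equation}\label{m}
  m(\eps)=\eps^{N-2}\bigl(\mu_0+2\eps^2\langle\bU,\bw_\eps\rangle+\eps^4\|\bw_\eps\|_2^2\bigr),
\end{equation}
which is continuous in $\eps$. We have to solve $m(\eps_\mu)=\mu$ with $\eps_\mu\to0$. The corresponding solutions then concentrate at $0$, because $\xi_\eps\to0$ and $\bw_\eps$ is bounded in $H^2$.

We use the following elementary fact.
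\begin{itemize}
\item[$(*)$] Let $q$ be continuous on $(0,\eps_0]$, with $q(\eps)\sim\eps^a$ as $\eps\to0$ for some $a>0$. Then for every small $t>0$ the equation $q(\eps)=t$ has a solution $\eps(t)$, and $\eps(t)\sim t^{1/a}$ as $t\to0$.
\end{itemize}
To see this, decrease $\eps_0$ so that $q(\eps)\ge\eps^a/2$ on $(0,\eps_0]$. The intermediate value theorem gives $\eps(t)$ for $0<t<q(\eps_0)$. Then $\eps(t)^a\le2t\to0$, and hence $t=q(\eps(t))\sim\eps(t)^a$.

\subsection{The non-critical case}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(1)}]
By \eqref{m}, $q(\eps):=(m(\eps)/\mu_0)^{1/(N-2)}\sim\eps$. We apply $(*)$ with $t=(\mu/\mu_0)^{1/(N-2)}$, which is small for large $\mu$ if $N=1$ and for small $\mu$ if $N=3$. We obtain $\eps_\mu\sim t$ with $m(\eps_\mu)=\mu$, and $\lambda_\mu=\eps_\mu^{-2}\sim(\mu_0/\mu)^{2/(N-2)}$.
\end{proof}

\subsection{The critical case}

Let $N=2$. To compute $\langle\bU,\bw_\eps\rangle$, note that $\bU_t:=t\bU(t\,\cdot)$ solves $-\Delta\bU_t+t^2\bU_t=f(\bU_t)$. Differentiating at $t=1$ gives
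\begin{equation}\label{dilation}
  L\bPsi=-2\bU,\qquad\text{where }\bPsi:=\bU+x\cdot\nabla\bU .
\end{equation}
The decay of $U$ shows that $\bPsi\in H^1$, and then $\bPsi\in H^2$ by \eqref{dilation}. Testing \eqref{eqw} with $\bPsi$, we find
\[
  2\langle\bU,\bw_\eps\rangle
  =\langle\bV(\xi_\eps+\eps x)\bU,\bPsi\rangle+\eps^2\langle\bR_\eps(\bw_\eps,\xi_\eps),\bPsi\rangle .
\]
In the plane, $U(U+x\cdot\nabla U)=\frac12\Div(xU^2)$. We integrate by parts and apply Lemma~\ref{taylor} with $h=x_j\rho$, $j=1,2$:
\begin{align*}
  \langle\bV(\xi_\eps+\eps x)\bU,\bPsi\rangle
  &=\frac12\int_{\R^2}\Gamma(\xi_\eps+\eps x)\Div(x\rho)\intd x
   =-\frac\eps2\int_{\R^2}x\cdot\nabla\Gamma(\xi_\eps+\eps x)\,\rho\intd x\\
  &=-\frac{\eps^2}2\int_{\R^2}(x\cdot Ax)\,\rho\intd x+o(\eps^2)
   =-\eps^2\theta\,\Delta\Gamma(0)+o(\eps^2).
\end{align*}
Here we used $\int x_j\rho=0$ and $\int x_ix_j\rho=2\theta\delta_{ij}$. Inserting these two formulas into \eqref{m} yields
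\begin{equation}\label{mcrit}
  \frac{\mu_0-m(\eps)}{\eps^4}
  =\theta\,\Delta\Gamma(0)-\langle\bR_\eps(\bw_\eps,\xi_\eps),\bPsi\rangle-\|\bw_\eps\|_2^2+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(2)}]
Let $c$ be the common value of the $V_i(0)$. Replacing $V_i$ by $V_i-c$ and $\lambda$ by $\lambda+c$ affects neither the system nor the statement, so we may assume that $\bV(0)=0$. Then $\bw_\eps\to0$ in $H^2$ by Theorem~\ref{branch}. By \eqref{Rbound} and \eqref{mcrit},
\[
  q(\eps):=\frac{\mu_0-m(\eps)}{\theta\,\Delta\Gamma(0)}\sim\eps^4 .
\]
We apply $(*)$ with $t=(\mu_0-\mu)/(\theta\Delta\Gamma(0))$, which is small and positive for the masses $\mu$ in the statement. We obtain $\eps_\mu\sim t^{1/4}$ with $m(\eps_\mu)=\mu$, and $\lambda_\mu\sim\eps_\mu^{-2}\sim t^{-1/2}$.
\end{proof}

\begin{remark}\label{unequal}
Formula \eqref{mcrit} was derived with no condition on the values $V_i(0)$. In general, its right-hand side converges to
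\[
  D:=\theta\,\Delta\Gamma(0)-\langle\bV(0)\bw_0-f'(\bw_0)\bU,\bPsi\rangle-\|\bw_0\|_2^2,
  \qquad \bw_0=-G[\bV(0)\bU].
\]
Hence, whenever $D\ne0$, part (2) of Theorem~\ref{main} remains true for arbitrary values $V_i(\xi_0)$. The sign of $D$ selects the side of $\mu_0$, and $\lambda_\mu\sim(D/(\mu_0-\mu))^{1/2}$.
\end{remark}

\section{The value of the constant \texorpdfstring{$\alpha_N$}{alpha}}\label{secalpha}

In this section $N\ge1$ is arbitrary, $p=1+4/N$, and $U$ is the positive radial solution of $-\Delta U+U=U^p$ in $H^1(\R^N)$. Let $L_p:=-\Delta+1-pU^{p-1}$, and let $S\in H^2(\R^N)$ be the radial solution of $L_pS=|x|^2U$. The positivity of $\alpha_N:=\int US$ was proved for $N=1$ in \cite{ppvv}. For $N\ge2$ it is left as a conjecture in \cite[Remark~1.6]{hptw}, with numerical support for $N\le8$.

The test function of Section~\ref{secmass} settles it; the same second moment of $U$ appears in \cite{gls}. As in \eqref{dilation}, $\Psi:=\frac N2U+x\cdot\nabla U$ satisfies $L_p\Psi=-2U$, and $U\Psi=\frac12\Div(xU^2)$. Therefore
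\[
  \alpha_N=-\frac12\int_{\R^N}\Psi\,L_pS\intd x
  =-\frac14\int_{\R^N}|x|^2\Div(xU^2)\intd x
  =\frac12\int_{\R^N}|x|^2U^2\intd x>0 .
\]

\end{document}
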